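\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\db}{\bar\partial}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\begin{document}

\title{Aspherical locally conformal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

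\begin{abstract}
We prove that if a compact aspherical manifold carries a strict locally conformal K\"ahler structure, and its fundamental group satisfies the strong Novikov conjecture, then this group has an infinite amenable normal subgroup. In particular, the Euler characteristic, the signature and the $L^2$-Betti numbers vanish. No further assumption is made on the complex structure or on the metric.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:1}

We begin with the manifolds and the structures involved, and with what is known about them. We then state the theorem and list the tools used in its proof. Manifolds are assumed to be connected.

A manifold is \emph{aspherical} if its universal cover is contractible. The fundamental group of a compact aspherical manifold is torsion-free and determines the homotopy type. Nilmanifolds and solvmanifolds are aspherical, and their fundamental groups are amenable. Compact manifolds of negative curvature are aspherical as well, and their fundamental groups have no non-trivial amenable normal subgroup.

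A Hermitian structure on a manifold $M$ of dimension $2n$, $n\geq 2$, is \emph{locally conformal K\"ahler} (\emph{lcK}) if its fundamental form satisfies
\[
d\omega=\theta\wedge\omega
\]
for a closed 1-form $\theta$, the Lee form. It is \emph{globally conformal K\"ahler} if $\theta$ is exact, \emph{strict} if it is not, and \emph{Vaisman} if $\theta$ is non-zero and parallel. The general reference is \cite{OV}. A basic problem, going back to Vaisman \cite{Vaisman}, is to find out how a strict lcK structure constrains the topology of a compact manifold.

For aspherical manifolds this problem has mostly been studied under additional hypotheses. A K\"ahler nilmanifold is a torus \cite{BG,Hasegawa}. A nilmanifold with a strict lcK structure is a quotient of the product of a Heisenberg group with $\bR$ if the complex structure is left-invariant (Sawai \cite{Sawai}), or if the structure is Vaisman (Bazzoni \cite{Bazzoni}). Aspherical Sasakian and Vaisman manifolds with solvable fundamental group are treated in \cite{BK,DNY,Gomes}. Kokarev and Kotschick \cite{KK} restricted the fundamental group by means of harmonic maps; in dimension $>4$ they need the metric to be pluricanonical, and compact strict pluricanonical manifolds are now known to be Vaisman \cite{MM}. For arbitrary lcK metrics, Gentili and Otiman \cite{GO} and Pan, Sheng and You \cite{PSY} have recently shown that the weight bundle is pseudoeffective; their results concern the complex geometry of $M$ and will not be used here.

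A compact Vaisman manifold is finitely covered by a product with $S^1$ (see \cite{Bazzoni}), so its fundamental group has an infinite abelian normal subgroup. The Inoue surfaces and the lcK manifolds of Oeljeklaus and Toma \cite{OT}, which are aspherical and not Vaisman, have solvable fundamental group. We show that an amenable normal subgroup is forced by the lcK condition alone.

A group $\Gamma$ satisfies the \emph{strong Novikov conjecture} if the assembly map
\[
K_*(B\Gamma)\otimes\bQ\longrightarrow K_*(C^*_r\Gamma)\otimes\bQ
\]
is injective. This holds for fundamental groups of compact non-positively curved manifolds \cite{Kasparov}, for countable linear groups \cite{GHW}, and for all finitely generated groups which embed coarsely in a Hilbert space \cite{STY}, among them the hyperbolic ones. Our main result, proved in Section \ref{sec:2}, is the following.

\begin{theorem*}
Let $M$ be a compact aspherical manifold endowed with an lcK structure, and assume that $\pi_1(M)$ satisfies the strong Novikov conjecture. If $\pi_1(M)$ has no non-trivial amenable normal subgroup, then the structure is globally conformal K\"ahler, and $M$ is a projective manifold with ample canonical bundle.
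\end{theorem*}

Thus, under the same hypothesis on $\pi_1(M)$, an aspherical strict lcK manifold has vanishing Euler characteristic, signature and $L^2$-Betti numbers (Corollary \ref{cor:1}). Moreover, no compact strict lcK manifold is homotopy equivalent to a compact non-positively curved manifold without Euclidean factor (Corollary \ref{cor:2}). For K\"ahler manifolds with hyperbolic fundamental group, the conclusion on the canonical bundle goes back to Gromov \cite{Gromov}.

The proof has two parts. Index theory and the K\"ahler identities on the universal cover produce a holomorphic form with values in a unitary representation of $\pi_1(M)$. This form defines an equivariant map to a projective Hilbert space. Either the map is generically an immersion, and $M$ is Moishezon, or its fibres give rise to the amenable subgroup. Several ideas are borrowed. The index-theoretic input is the ``zero in the spectrum'' principle of \cite{GL,Lott}. The passage to a limit representation is in the spirit of \cite{Mok,KS}. For square-integrable forms, arguments like our second part are due to Gromov and Koll\'ar \cite{Gromov,Kollar}. The use of submanifolds of projective Hilbert space recalls Calabi \cite{Calabi}, and the solvability argument in Lemma \ref{lem:amenable} is modelled on the theory of Riemannian foliations \cite{Carriere,BrG}.

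We now fix the notation and state the results we rely on. Let $M$ be a compact lcK manifold, $\tM$ its universal cover and $\Gamma=\pi_1(M)$. Objects on $M$ and their lifts are denoted by the same letter. On $\tM$ we write $\theta=-d\log\rho$ with $\rho>0$. Then
\[
\tom=\rho\,\omega
\]
is a K\"ahler form, and $\gamma^*\rho=\chi(\gamma)\rho$ for a character $\chi\colon\Gamma\to\bR_{>0}$, which is trivial if and only if $\theta$ is exact.

Let $Q$ be a first order elliptic operator on $M$. Its lift $\widetilde Q$ is a bounded operator from the Sobolev space $W^{1,2}$ to $L^2$ on $\tM$. Two facts will be used.
\begin{itemize}
\item[(I1)] The index of $Q$ equals $\dim_\Gamma\ker\widetilde Q-\dim_\Gamma\ker\widetilde{Q^*}$, where $Q^*$ is the formal adjoint. The von Neumann dimension $\dim_\Gamma$ is non-negative and vanishes only on the zero space \cite{Atiyah}.
\item[(I2)] The principal symbol of $Q$ defines a class $[Q]\in K_0(M)$. If $\widetilde Q$ is bijective, then the image of $[Q]$ under $K_0(M)\to K_0(B\Gamma)\to K_0(C^*_r\Gamma)$ is zero (see \cite{Rosenberg,Lott}).
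\end{itemize}

Let $\lambda$ be the left regular representation of $\Gamma$ on $\ell^2\Gamma$. A unitary representation $\pi$ is \emph{tempered} if $\|\pi(a)\|\leq\|\lambda(a)\|$ for all $a\in\bC\Gamma$. Subrepresentations of a tempered representation are tempered, and so are its tensor products with arbitrary unitary representations \cite[Appendices E and F]{BHV}. If $\pi$ is tempered, $v$ is a unit vector and $F\subset\Gamma$ is finite, then
\begin{equation}\label{eq:tempered}
\sum_{g\in F}|\langle\pi(g)v,v\rangle|\leq\Big\|\sum_{g\in F}\lambda(g)\Big\|.
\end{equation}
Indeed, the left-hand side is $\langle\pi(\sum c_gg)v,v\rangle$ for suitable $c_g$ of modulus one, and $\|\sum c_g\lambda(g)\|\leq\|\sum\lambda(g)\|$. By Kesten's theorems \cite{Kesten}, a subgroup of $\Gamma$ is amenable if the right-hand side of \eqref{eq:tempered} equals $|F|$ for all its finite symmetric subsets $F$. If instead $F=\{a^{\pm1},b^{\pm1}\}$, where $a,b$ freely generate a free group, then the right-hand side equals $2\sqrt3$.

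Finally, we need two results of Breuillard and Gelander \cite{BrG} on a connected real Lie group $H$. If $[H,H]$ is dense in $H$, then every dense subgroup of $H$ contains a finitely generated dense subgroup. If $H$ is not solvable, then every finitely generated dense subgroup of $H$ contains a dense free subgroup.

Section \ref{sec:3} contains examples which show how far the statement can be improved.

\section{Main result}\label{sec:2}

This section is devoted to the proof of the following theorem and of its consequences.

\begin{theorem}\label{main}
Let $M$ be a compact aspherical lcK manifold of complex dimension $n\geq2$, and assume that $\Gamma=\pi_1(M)$ satisfies the strong Novikov conjecture. Then at least one of the following holds:
\begin{enumerate}
\item the structure is globally conformal K\"ahler, and $M$ is projective with ample canonical bundle;
\item $\Gamma$ has an infinite amenable normal subgroup.
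\end{enumerate}
\end{theorem}

The hypotheses of the theorem are in force in the five lemmas below.

For $0\leq q\leq n$, let $\Gamma$ act on $\tM\times\bC$ by $\gamma(x,z)=(\gamma x,\chi(\gamma)^{(1-q)/2}z)$. This action preserves the fibre metric $\rho^{q-1}|z|^2$, so the quotient is a Hermitian holomorphic line bundle $L_q$ on $M$. Set
\[
E_q=\Omega^{n-q}_M\otimes L_q.
\]
A section of $E_q$ over $\tM$ is an $(n-q,0)$-form $\beta$, with pointwise norm $\rho^{(q-1)/2}|\beta|_\omega$.

\begin{lemma}\label{lem:zero}
For some $q$, the infimum of
\[
\frac{\int_{\tM}\rho^{q-1}|\db\beta|^2_\omega\,\omega^n}{\int_{\tM}\rho^{q-1}|\beta|^2_\omega\,\omega^n}
\]
over all non-zero smooth compactly supported $(n-q,0)$-forms $\beta$ on $\tM$ is zero.
\end{lemma}

\begin{proof}
For a form $\alpha$ of degree $k$ on $\tM$ we have
\begin{equation}\label{eq:conformal}
|\alpha|^2_{\tom}\,\tom^n=\rho^{n-k}|\alpha|^2_\omega\,\omega^n .
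\end{equation}
Consider forms $\psi=\sum_q\psi_q$, with $\psi_q$ of type $(n,q)$. By \eqref{eq:conformal}, the map $R\psi=\sum_q\rho^{q/2}\psi_q$ is an isometry from $L^2(\omega)$ to $L^2(\tom)$. Moreover, $\db^*_{\tom}=\rho^{q-1}\,\db^*_\omega\,\rho^{-q}$ on $(n,q)$-forms. Define
\[
P=R^{-1}\,(\db+\db^*_{\tom})\,\rho^{1/2}R .
\]
Explicitly,
\[
P\psi_q=\rho^{-\frac{q+1}2}\,\db\big(\rho^{\frac{q+1}2}\psi_q\big)+\rho^{\frac{q-1}2}\,\db^*_\omega\big(\rho^{-\frac{q-1}2}\psi_q\big).
\]
This expression does not change when $\rho$ is multiplied by a constant. Hence $P$ is the lift of an operator on $M$, which has the same principal symbol as $\db+\db^*_\omega$. Let $P^+$ and $P^-$ be its restrictions to the forms with $q$ even and $q$ odd.

We claim that there is no $c>0$ such that $\|P\psi\|\geq c\|\psi\|$, in $L^2(\omega)$, for all smooth compactly supported $\psi$ on $\tM$. Suppose that there is one. By the elliptic estimate, the lifts of $P^+$ and $P^-$ are then injective on $W^{1,2}$ and have closed range. By (I1),
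\[
\ind P^{\pm}=-\dim_\Gamma\ker\widetilde{(P^\pm)^*}\leq0 .
\]
The operator $P^-$ has the same principal symbol as $(P^+)^*$, so $\ind P^-=-\ind P^+$. Both indices are therefore zero. Thus the lift of $(P^+)^*$ has no $L^2$-kernel, and the lift of $P^+$ is bijective. By (I2), $[P^+]$ maps to zero in $K_0(C^*_r\Gamma)$.

On the other hand, $[P^+]$ is the class of the Dolbeault operator with coefficients in $K_M$. Its Chern character is, up to sign, Poincar\'e dual to $\mathrm{td}(M)\,\mathrm{ch}(K_M)$, so its component in $H_{2n}(M;\bQ)$ is $\pm[M]\neq0$. Since $M=B\Gamma$, this contradicts the strong Novikov conjecture, and the claim follows.

Now let $\psi$ be smooth and compactly supported. Put $\alpha=\rho^{1/2}R\psi$ and $\beta_q=*\alpha_q$, where $*$ is the complex linear Hodge operator of $\tom$. The form $\beta_q$ has type $(n-q,0)$. Since $\tom$ is K\"ahler, $(\db+\db^*)^2=\Delta_{\db}=\Delta_\partial$, and this operator preserves types. We also have $\partial\alpha_q=0$ for reasons of degree, and $\partial^*=-*\db\,*$. Therefore
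\[
\|P\psi\|^2_{\omega}=\sum_q\langle\Delta_\partial\alpha_q,\alpha_q\rangle_{\tom}=\sum_q\|\partial^*\alpha_q\|^2_{\tom}=\sum_q\|\db\beta_q\|^2_{\tom},
\]
whereas $\|\psi\|^2_\omega=\sum_q\|\rho^{-1/2}\beta_q\|^2_{\tom}$. By \eqref{eq:conformal}, the $q$-th terms of these two sums are, up to the common factor $1/n!$, the numerator and the denominator in the statement. If all the $n+1$ infima were positive, $P$ would be bounded below, contrary to the claim.
\end{proof}

We fix such a $q$ and write $E=E_q$. The rest of the argument turns almost holomorphic sections of $E$ into a holomorphic map.

\begin{lemma}\label{lem:limit}
There are a tempered representation $(\pi_0,\cH)$ of $\Gamma$ and a non-zero $\Gamma$-invariant holomorphic section $s$ of $E\otimes\cH$ over $\tM$.
\end{lemma}

\begin{proof}
Let $\Box=\db^*\db$ act on $L^2$-sections of $E$ over $\tM$. It is elliptic and essentially self-adjoint, and Lemma \ref{lem:zero} says that $0$ lies in its spectrum. Choose a unit vector $b_j$ in the range of the spectral projection of $[0,1/j]$. Then $b_j$ is smooth, $\|\db b_j\|^2\leq1/j$, and $\|\Box^mb_j\|\leq1$ for all $m$. Set
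\[
s_j=\sum_{\gamma\in\Gamma}(\gamma\cdot b_j)\otimes\delta_\gamma .
\]
For open sets $U\Subset U'\Subset\tM$, interior elliptic estimates and the Sobolev inequality give
\[
\sum_\gamma\|\gamma\cdot b_j\|^2_{C^2(U)}\leq C\sum_{m=0}^{n+2}\sum_\gamma\|\gamma\cdot\Box^mb_j\|^2_{L^2(U')}\leq C',
\]
with constants independent of $j$. So the $s_j$ are sections of $E\otimes\ell^2\Gamma$, invariant under the diagonal action of $\Gamma$, and locally uniformly bounded in $C^2$. The functions $|s_j|^2$ and $|\db s_j|^2$ descend to $M$, where they are uniformly Lipschitz, and
\[
\int_M|s_j|^2=1,\qquad\int_M|\db s_j|^2\leq 1/j .
\]

Fix a non-principal ultrafilter on $\mathbb N$. Let $\cH$ be the corresponding ultrapower of $\ell^2\Gamma$, that is, the Hilbert space of bounded sequences modulo those which tend to zero along the ultrafilter. The representation $\pi_0$ induced by $\lambda$ is tempered by construction. Define $s(x)$ as the class of $(s_j(x))_j$; this is an invariant section. By Taylor's formula and the $C^2$ bound, $s$ is of class $C^1$, and its derivatives are the classes of those of the $s_j$. Along the ultrafilter, $|s_j|^2$ and $|\db s_j|^2$ converge uniformly to $|s|^2$ and $|\db s|^2$. Hence $\int_M|s|^2=1$ and $\db s=0$.
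\end{proof}

For a Hilbert space $\cK$, we denote by $\bP(\cK)$ the space of its lines and by $\omega_{FS}$ the Fubini--Study form.

\begin{lemma}\label{lem:map}
There exist
\begin{itemize}
\item a composition $\mu\colon M'\to M$ of blow-ups with smooth centres;
\item an integer $r\geq1$ and a line bundle $A$ on $M'$ which is a subsheaf of $\mu^*\ext^rE$;
\item a tempered representation $(\pi,\cK)$ and an equivariant holomorphic map $\Phi\colon X\to\bP(\cK)$, where $X=\tM\times_MM'$,
\end{itemize}
such that $A$ has a smooth Hermitian metric whose curvature form $\eta$ lifts to $\Phi^*\omega_{FS}$.
\end{lemma}

\begin{proof}
Regard $s(x)$ as a linear map $E_x^*\to\cH$, and let $r\geq1$ be its maximal rank. The representation $\pi$ on $\cK=\ext^r\cH$ is contained in $\pi_0^{\otimes r}$, hence tempered. The invariant holomorphic section $\ext^rs$ of $\ext^rE\otimes\cK$ is not identically zero. As a linear map $\ext^rE_x^*\to\cK$, it has rank at most one at every point.

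Pairing $\ext^rs$ with local holomorphic sections of $\ext^rE^*$ and with continuous linear forms on $\cK$, we obtain a family of holomorphic functions. They generate a non-zero ideal sheaf, which is coherent by the Noether property of coherent sheaves. It is $\Gamma$-invariant, so it descends to $M$. By Hironaka's theorem there is $\mu\colon M'\to M$ such that its inverse image is $\cO(-D)$, with $D$ an effective divisor.

If all the scalar components of a $\cK$-valued holomorphic function are divisible by a holomorphic function $f$, then so is the function itself; one sees this from Cauchy's formula on small discs whose boundaries avoid $\{f=0\}$. Thus the pull-back of $\ext^rs$ to $X$ defines a nowhere vanishing invariant section of $(\mu^*\ext^rE)(-D)\otimes\cK$. By continuity it has rank one everywhere. It is therefore a section of $A\otimes\cK$, for a line subbundle $A\subset(\mu^*\ext^rE)(-D)$ on $M'$.

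Over $X$, this section embeds $A^*$ equivariantly in the trivial bundle with fibre $\cK$. Let $\Phi(x)$ be the image of $A^*_x$. The metric induced on $A^*$ is $\Gamma$-invariant, and the dual metric on $A$ has curvature $\Phi^*\omega_{FS}$.
\end{proof}

Let $d$ be the maximal rank of the differential of $\Phi$, and let $X^0$ be the set where it is attained. The complement of $X^0$ is a proper analytic subset of the connected manifold $X$, so $X^0$ is connected. The image of $\Phi$ need not be a manifold, and we replace it by one.

\begin{lemma}\label{lem:Y}
There are a connected complex manifold $Y$ of dimension $d$ with a holomorphic action of $\Gamma$, an equivariant surjective holomorphic submersion $\Psi\colon X^0\to Y$, and an equivariant holomorphic immersion $\iota\colon Y\to\bP(\cK)$, such that $\Phi=\iota\circ\Psi$ on $X^0$.
\end{lemma}

\begin{proof}
Let $x\in X^0$. Composing $\Phi$ with a suitable linear projection of an affine chart, we obtain a submersion $z'$ from a neighbourhood of $x$ to $\bC^d$. Complete it to coordinates $(z',z'')$ on a polydisc. By the maximality of $d$, the kernels of $d\Phi$ and $dz'$ agree. Hence $\Phi=\phi(z')$, where $\phi$ is a holomorphic embedding.

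Let $\Psi(x)$ be the germ at $\Phi(x)$ of the submanifold parametrized by $\phi$; it does not depend on the choices. Let $Y$ be the set of these germs, and let $\iota$ send a germ to its base point. The maps sending $z'$ to the germ of the image of $\phi$ at $\phi(z')$ are charts of a complex structure on $Y$.

To see that $Y$ is Hausdorff, take two germs which cannot be separated. They have the same base point and, by continuity, the same tangent space. They are thus graphs of two holomorphic maps on a ball in this tangent space. These maps agree on a non-empty open set, so they are equal.

The map $\Psi$ is continuous, open and surjective, so $Y$ is connected and second countable. Since $\Gamma$ acts on germs through $\pi$, both $\Psi$ and $\iota$ are equivariant.
\end{proof}

The form $\omega_Y=\iota^*\omega_{FS}$ is a $\Gamma$-invariant K\"ahler form on $Y$. The isometry group of a connected Riemannian manifold, complete or not, is a Lie group and acts properly \cite[Chapters I and VI]{KN}. Let $\Delta$ be the image of $\Gamma$ in the isometry group of $Y$, let $G$ be its closure, and let $G^0$ be the identity component of $G$. Since $G^0$ is open in $G$, the group $\Delta\cap G^0$ is dense in $G^0$. We define the normal subgroup
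\[
\Lambda=\{\gamma\in\Gamma\ |\ \gamma\text{ acts on $Y$ as an element of }G^0\}.
\]

\begin{lemma}\label{lem:amenable}
The group $G^0$ is solvable, and $\Lambda$ is amenable.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and a unit vector $v$ in the line $\iota(y)$. Let $\Lambda_0$ be the kernel of the action of $\Gamma$ on $Y$. For $g\in\Lambda_0$ we have $|\langle\pi(g)v,v\rangle|=1$. By \eqref{eq:tempered} and Kesten's criterion, $\Lambda_0$ is amenable. As $\Lambda/\Lambda_0$ embeds in $G^0$, it remains to show that $G^0$ is solvable.

Suppose it is not. Starting from $G^0$, take repeatedly the closure of the commutator subgroup. The process stabilizes at a non-trivial connected closed subgroup $H$ with $[H,H]$ dense in $H$. The corresponding term of the derived series of $\Delta\cap G^0$ is dense in $H$. By the two results of Breuillard and Gelander, $\Delta\cap H$ contains a free group $\mathbb F$ which is dense in $H$.

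The map $g\mapsto\iota(gy)$ is continuous on $G$. So there is an open neighbourhood $W$ of the identity in $H$ such that
\[
|\langle\pi(\gamma)v,v\rangle|>\sqrt3/2
\]
whenever $\gamma\in\Gamma$ acts as an element of $W$. The same inequality then holds for $\gamma^{-1}$. The set $\mathbb F\cap W$ is dense in $W$, and $W$ generates the non-abelian group $H$. Hence $\mathbb F\cap W$ contains two elements which do not commute. Being elements of a free group, they freely generate a free group, and so do any two preimages $a,b\in\Gamma$. For $F=\{a^{\pm1},b^{\pm1}\}$, the left-hand side of \eqref{eq:tempered} is greater than $2\sqrt3$, while the right-hand side equals $2\sqrt3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We distinguish two cases.

\emph{Case 1: $d<n$.} We show that $\Lambda$ is infinite, so that (2) holds by Lemma \ref{lem:amenable}. Suppose that $\Lambda$ is finite. Since $\Gamma$ is torsion-free, $\Lambda$ is trivial. Then $G^0$ is trivial and $\Gamma$ is isomorphic to the discrete group $G$. So $\Gamma$ acts on $Y$ properly discontinuously, and also freely, because it has no torsion.

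Choose a non-empty open set $B\subset Y$ which is disjoint from all its other translates. Then $\Psi^{-1}(B)$ projects injectively to $M'$. If $h$ is the fundamental form of a Hermitian metric on $M'$, Fubini's theorem gives
\[
\int_B\Big(\int_{\Psi^{-1}(y)}h^{n-d}\Big)\,\omega_Y^d=\int_{\Psi^{-1}(B)}\eta^d\wedge h^{n-d}\leq\int_{M'}\eta^d\wedge h^{n-d}<\infty .
\]
Hence almost every fibre of $\Psi$ over $B$ has finite volume. Choose $x\in\Psi^{-1}(B)$ on such a fibre and outside the exceptional locus of the projection $\widetilde\mu\colon X\to\tM$.

The fibre of $\Phi$ through $x$ is a closed analytic subset of $X$. Near $x$ it is smooth, of dimension $n-d$. Let $Z$ be its irreducible component through $x$. The set $Z\cap X^0$ is the complement in $Z$ of a proper analytic subset, so it is connected and of full measure in $Z$. Since $\iota$ is an immersion, $\Psi$ is locally constant on it. Therefore $Z\cap X^0\subset\Psi^{-1}(\Psi(x))$, and $Z$ has finite volume.

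By Lelong's inequality, the volume of $Z$ in a ball of fixed small radius centred at a point of $Z$ has a positive lower bound. This bound is uniform, because $X$ covers a compact manifold. It follows that $Z$ is bounded, hence compact. The form $\widetilde\mu^*\tom$ is semipositive, and positive near $x$, so
\[
\int_Z(\widetilde\mu^*\tom)^{n-d}>0 .
\]
But $n-d\geq1$, and $\tom$ is exact because $\tM$ is contractible. This contradicts Stokes' theorem.

\emph{Case 2: $d=n$.} We show that (1) holds. The curvature of $A$ is semipositive everywhere and positive at some point. By the theorem of Siu and Demailly \cite{Siu,Demailly}, $A$ is big. Hence $M'$ and $M$ are Moishezon, and $M$ satisfies the $dd^c$-lemma \cite{DGMS}.

We now follow Vaisman's argument \cite{Vaisman}. Let $\theta^c$ be the 1-form given by $d^cu$ wherever $\theta=du$. The exact real $(1,1)$-form $d\theta^c$ equals $dd^cf$ for some function $f$. Replacing $\omega$ by $e^{-f}\omega$, which does not change $\chi$, we may assume that $d\theta^c=0$. Then
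\[
0=\int_Mdd^c\omega^{n-1}=(n-1)^2\int_M\theta\wedge\theta^c\wedge\omega^{n-1},
\]
so $\theta=0$. Thus the structure is globally conformal K\"ahler. Being K\"ahler and Moishezon, $M$ is projective, and so is $M'$.

Since $\chi$ is trivial, $L_q$ is trivial as a holomorphic line bundle, and $E=\Omega_M^{n-q}$. We have $q<n$, because a big line bundle is not a subsheaf of $\cO_{M'}$. The differential of $\mu$ embeds $\mu^*\Omega^1_M$ in $\Omega^1_{M'}$, so $A$ is a subsheaf of $(\Omega^1_{M'})^{\otimes r(n-q)}$. Campana and P\u aun \cite{CP} proved that a projective manifold is of general type if a positive tensor power of its cotangent bundle has a big invertible subsheaf. Hence $M'$ and $M$ are of general type.

Finally, $M$ contains no rational curve, since it is K\"ahler and $\pi_2(M)=0$. A projective manifold of general type without rational curves has ample canonical bundle, by the theorems of Mori and Kawamata \cite{Kawamata}.
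\end{proof}

\begin{corollary}\label{cor:1}
Let $M$ be a compact aspherical manifold whose fundamental group satisfies the strong Novikov conjecture. If $M$ carries a strict lcK structure, then all its $L^2$-Betti numbers vanish, and so do its Euler characteristic and its signature.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\pi_1(M)$ has an infinite amenable normal subgroup. The $L^2$-Betti numbers of such a group vanish, by a theorem of Cheeger and Gromov \cite{CG}. The remaining assertions follow from the $L^2$-index theorem \cite{Atiyah}.
\end{proof}

\begin{corollary}\label{cor:2}
Let $M$ be a compact aspherical manifold which satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $M$ is homotopy equivalent to a compact Riemannian manifold of non-positive sectional curvature whose universal cover has no Euclidean de Rham factor;
\item[(b)] $\pi_1(M)$ is hyperbolic;
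\item[(c)] $\pi_1(M)$ is linear over $\bC$ and has no non-trivial abelian normal subgroup.
\end{enumerate}
Then every lcK structure on $M$ is globally conformal K\"ahler, and the underlying complex manifold is projective with ample canonical bundle.
\end{corollary}

\begin{proof}
In all three cases $\Gamma=\pi_1(M)$ satisfies the strong Novikov conjecture. It is enough to exclude an infinite amenable normal subgroup $\Lambda$.

In case (a), $\Lambda$ would be finitely generated and virtually abelian \cite{BS}. Then $\Gamma$ would have a non-trivial abelian normal subgroup, and this forces a Euclidean factor \cite{Eberlein}.

In case (b), the normalizer of an infinite amenable subgroup is virtually cyclic, whereas $\Gamma$ has cohomological dimension $2n\geq4$.

In case (c), $\Lambda$ would be virtually solvable by the Tits alternative. Its intersection with the identity component of its Zariski closure would be an infinite solvable normal subgroup of $\Gamma$. The last non-trivial term of the derived series of this subgroup is abelian and normal in $\Gamma$.
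\end{proof}

\begin{remark}
The strong Novikov conjecture is used once, in Lemma \ref{lem:zero}, and only for the class of the Dolbeault operator with coefficients in $K_M$. We do not know how to remove this hypothesis. Note also that alternative (2) holds trivially when $\Gamma$ is amenable, so Theorem \ref{main} does not classify lcK solvmanifolds.
\end{remark}

\begin{remark}
In the strict case the proof gives more than the subgroup $\Lambda$. The fibres of $\Psi$ define a holomorphic foliation of positive dimension on a Zariski open subset of $M$, and $\omega_Y$ is a transverse K\"ahler form for it. If $G^0$ is trivial, then $\Lambda$ fixes every point of $Y$, and $\Gamma/\Lambda$ acts properly discontinuously on $Y$. Otherwise $\Lambda$ has dense image in a connected solvable Lie group of isometries of $Y$. The first two examples below display these two kinds of behaviour.
\end{remark}

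\section{Three examples}\label{sec:3}

The first two examples show that the conclusion of Theorem \ref{main} cannot be strengthened in two natural ways. The third shows that the theorem fails for locally conformal symplectic structures.

\subsection{Example 1}
Let $B$ be an aspherical projective manifold of positive dimension, and let $S\to B$ be the unit circle bundle of an ample line bundle, with a metric of positive curvature. Then $S$ is Sasakian, and $M=S\times S^1$ is an aspherical Vaisman manifold. Its fundamental group is a central extension
\[
1\to\bZ^2\to\Gamma\to\pi_1(B)\to1 .
\]
The projection $\tM\to\widetilde B$ is an equivariant holomorphic submersion onto a K\"ahler manifold. The subgroup $\bZ^2$ acts trivially on $\widetilde B$, and the quotient group acts properly discontinuously.

If $B$ is an abelian variety, $M$ is one of the nilmanifolds of \cite{Bazzoni}. If $B$ is a compact ball quotient, then $\Gamma$ is not amenable and $\bZ^2$ is its largest amenable normal subgroup. Thus, in every dimension, the amenable normal subgroups may be as small as $\bZ^2$.

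\subsection{Example 2}
Let $K$ be a number field with $s\geq1$ real places and exactly one complex place. Let $\cO_K$ be its ring of integers and $U$ its group of totally positive units. Through the embeddings of $K$, the group $\Gamma=\cO_K\rtimes U$ acts on $\mathbb H^s\times\bC$, where $\mathbb H$ is the upper half-plane. The quotient is a compact aspherical strict lcK manifold \cite{OT}.

The projection to $\mathbb H^s$ is equivariant, and $\Gamma$ acts on $\mathbb H^s$ faithfully by isometries. This action is not discrete: the identity component of the closure of $\Gamma$ is the group $\bR^s$ of horizontal translations, in which $\cO_K$ is dense. The centre of $\Gamma$, and of each of its subgroups of finite index, is trivial. So the amenable normal subgroup in Theorem \ref{main} cannot be required to be central, even virtually, although it can for Vaisman manifolds.

\subsection{Example 3}
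Let $N_1$ and $N_2$ be compact oriented hyperbolic 3-manifolds which fibre over the circle, with $b_1(N_1)+b_1(N_2)$ odd, and let $M=N_1\times N_2$. This manifold is parallelizable, hence almost complex, and $b_1(M)>0$. By a theorem of Eliashberg and Murphy \cite{EM}, it carries a non-degenerate 2-form $\omega$ with $d\omega=\theta\wedge\omega$, where $\theta$ is closed and not exact. Like a Vaisman manifold, $M$ fibres over the circle and has odd first Betti number.

Nevertheless, $M$ has no lcK structure, for any complex structure. Indeed, it has non-positive curvature and no Euclidean factor. By Corollary \ref{cor:2}, an lcK structure would make it a projective manifold, which is impossible since $b_1(M)$ is odd.

\end{document}
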